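\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title{Layered patterns without layered optimal words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q$ be a pattern in which letters may be repeated, and call $q$ layered if it is an increasing sequence of non-increasing words. Burstein, H\"ast\"o and Mansour conjectured in 2003 that the number of copies of a layered pattern is always maximized by a layered word, as it is for permutations. We show that this fails for $q=124335$, even asymptotically. Moreover, the packing density of a layered pattern can exceed its greatest density in layered words by a factor exponential in its length. The obstruction can be located exactly: for a family of layers closed under taking subpatterns, layered words attain the packing density of every pattern built from these layers if and only if the family contains neither $211$ nor $221$.
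\end{abstract}

\section{Introduction}

Let $w=w_1w_2\ldots w_n$ be a word over the positive integers. Two words of the same length are {\it isomorphic\/} if corresponding pairs of entries stand in the same relation $<$, $=$ or $>$. A {\it pattern\/} is a word considered up to isomorphism, and a {\it copy\/} of a pattern $q$ in $w$ is a subsequence of $w$ isomorphic to $q$. We write $c_q(w)$ for the number of copies. For instance, the copies of $211$ in $32121$ are $311$, $211$ and $322$, so $c_{211}(32121)=3$.

The {\it sum\/} $u\oplus v$ is the word $u$ followed by a copy of $v$ whose letters are all larger than those of $u$. A word is {\it layered\/} if it is a sum of nonempty non-increasing words, called its {\it layers}. Thus $2\,1\,1\,3\,6\,6\,5\,4$ has layers $211$, $3$ and $6654$. For a pattern $q$ of length $m$, put
\begin{align*}
M_{n,q}&=\mbox{the maximum of $c_q(w)$ over all words of length $n$},\\
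L_{n,q}&=\mbox{the maximum of $c_q(w)$ over layered words of length $n$}.
\end{align*}
Subsequences of layered words are layered. So averaging over the deletion of one entry shows that both $M_{n,q}/\binom nm$ and $L_{n,q}/\binom nm$ are non-increasing for $n\ge m$. Their limits are the {\it packing density\/} $\delta(q)$ and the {\it layered packing density\/} $\lambda(q)$.

Much of what is known about packing densities rests on a theorem of Stromquist~\cite{str}, extended to weighted sets of patterns in~\cite{aahhs}: the number of copies of a layered permutation is maximized by a layered permutation. The problem then becomes one of choosing layer lengths; see~\cite{price,kknp}. Burstein, H\"ast\"o and Mansour~\cite{bhm} carried the subject over to words and treated the nondecreasing patterns. They conjectured~\cite[Conjecture 2.8]{bhm} that two statements hold for every set $\Pi$ of layered patterns.
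\begin{enumerate}
\item[(A)] The packing density of $\Pi$ does not depend on whether the length of the word or the size of the alphabet is sent to infinity first.
\item[(B)] Among the words in $[k]^n$ with the most copies of patterns from $\Pi$, there is a layered one. Here $[k]=\{1,\ldots,k\}$.
\end{enumerate}
Barton~\cite{barton} proved that the two limits in (A) agree, whether or not the pattern is layered. To our knowledge (B) has remained open.

Here we disprove (B). We begin with the cases in which symmetrization works. If every layer is constant or strictly decreasing, then (B) holds for $k\ge n$, and if the patterns are permutations it holds for all $k$. We then turn to $q=124335$ and prove that $\delta(q)>\lambda(q)$, so that (B) fails for this single pattern whenever $k$ and $n$ are large. Together these results single out the layers $211$ and $221$ as the obstruction. Finally, we construct layered patterns for which $\delta/\lambda$ grows exponentially with the length, which is the fastest order of growth possible.

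\section{The case of pure layers}

Call a word {\it pure\/} if it is constant or strictly decreasing, and denote the pure patterns of length $j$ by $C_j$ and $D_j$, respectively. The method of this section is Stromquist's~\cite{str}, of which a detailed account for posets is given in~\cite{bsv}. Packing of patterns with repeated letters was developed further in~\cite{barton}, and we claim no priority for Lemma~\ref{clump} or for part (i) of Theorem~\ref{pure}. We prove them because they show where a counterexample has to be sought.

For the sake of induction we allow weights. A {\it weighting\/} is a nonnegative function $f$ with finite support on the set of patterns, including the empty pattern. Let
$$
c_f(w)=\sum_q f(q)\,c_q(w).
$$
A word in $[k]^n$ is {\it $f$-optimal\/} if it maximizes $c_f$ there. A {\it block\/} of a word is a maximal run of consecutive equal entries, and the word is {\it clumped\/} if different blocks carry different letters.

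\begin{lemma}\label{clump}
If $f$ is supported on layered patterns, then some $f$-optimal word in $[k]^n$ is clumped.
\end{lemma}

\begin{proof}
Choose an $f$-optimal word $w$ for which the sum of the squares of the block lengths is greatest. Suppose that two blocks $X$ and $Y$ carry the same letter, with $|X|\ge|Y|$, and take entries $x\in X$ and $y\in Y$. Let $w'$ be obtained by moving $y$ next to $x$, and $w''$ by moving $x$ next to $y$. Let $A$ be the total weight of the copies in $w$ which use $x$ but not $y$, and $B$ that of the copies which use $y$ but not $x$.

Equal letters of a layered pattern are consecutive, so a copy using both $x$ and $y$ survives either move. Hence
$$
c_f(w')\ge c_f(w)+A-B\qquad\mbox{and}\qquad c_f(w'')\ge c_f(w)+B-A.
$$
Thus $A=B$ and $w'$ is $f$-optimal. But $w'$ has a greater sum of squares than $w$, a contradiction.
\end{proof}

\begin{theorem}\label{pure}
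There is a layered $f$-optimal word in $[k]^n$ in each of the following cases.
\begin{enumerate}
\item[(i)] The weighting $f$ is supported on layered patterns whose layers are pure, and $k\ge n$.
\item[(ii)] The weighting $f$ is supported on layered permutations, and $k$ is arbitrary.
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. An entry is {\it maximal\/} if no later entry is larger. A {\it cap\/} is a nonempty set of consecutive maximal entries such that each other entry is either larger than all of them or smaller than all of them. Among the clumped $f$-optimal words choose one, $w$, with a cap of the greatest possible size. We claim that the set $M$ of all maximal entries of $w$ is a cap.

The set $M$ is a union of blocks $X_1,\ldots,X_t$ whose letters strictly decrease from left to right. The claim is clear if $t=1$, so let $t\ge2$. Put $a_i=|X_i|$ and $s=|M|$, and let $w^-$ be $w$ with $M$ deleted. For a nonempty non-increasing word $v$, form $w[i,v]$ by deleting the blocks $X_h$ with $h\ne i$ and substituting a copy of $v$ for $X_i$. The new entries are to compare with those of $w^-$ just as $X_i$ did. The word $w[i,v]$ is clumped and the entries of $v$ form a cap in it. So it is enough to find an $f$-optimal word $w[i,v]$ with $v$ of length $s$. For then $w$ also has a cap of size $s$, which must be $M$.

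For a set $T$ of entries of $w^-$, consider the pattern formed in $w[i,u]$ by $T$ and all of $u$. Let $g_i(u)$ be the sum over $T$ of the weights of these patterns. Then
\begin{equation}\label{new}
c_f(w[i,v])=c_f(w^-)+\sum_{u} g_i(u)\,c_u(v),
\end{equation}
where $u$ runs over the nonempty non-increasing patterns. On the other hand,
\begin{equation}\label{old}
c_f(w)=c_f(w^-)+\sum_{\emptyset\ne S\subseteq M}H(S),
\end{equation}
where $H(S)$ is the total weight of the copies which meet $M$ exactly in $S$.

A copy of a layered pattern can meet $M$ only in its last layer. So $H(S)=0$ unless the pattern $u$ of $S$ is pure. If it is pure, then
\begin{equation}\label{key}
H(S)\le g_i(u)\qquad\mbox{whenever $S$ meets $X_i$}.
\end{equation}
This is immediate if $S\subseteq X_i$. Otherwise $S$ is strictly decreasing and has just one entry $x$ in $X_i$. The last layer of any copy contributing to $H(S)$ is then strictly decreasing too. Deleting $S\setminus\{x\}$ from the copy and substituting $D_{|S|}$ for $x$ therefore leaves its pattern unchanged, which gives (\ref{key}).

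Consider case (i), and put $\theta_i=(a_i-1)/(s-1)$. For $2\le j\le s$, choose a sequence of $j$ distinct entries of $M$ uniformly at random, and let $S$ be the underlying set. The first entry lies in $X_i$ with probability $a_i/s$. Given this, the second lies in $X_i$ with probability $\theta_i$. If it does then $H(S)\le g_i(C_j)$, and if it does not then $H(S)\le g_i(D_j)$. Therefore
$$
\sum_{|S|=j}H(S)\le\binom sj\sum_{i=1}^t\frac{a_i}{s}\Bigl(\theta_i\,g_i(C_j)+(1-\theta_i)\,g_i(D_j)\Bigr).
$$
This also holds for $j=1$, since $C_1=D_1$. Summing over $j$ and using (\ref{new}) and (\ref{old}), we find that
$$
c_f(w)\le\sum_{i=1}^t\frac{a_i}{s}\Bigl(\theta_i\,c_f(w[i,C_s])+(1-\theta_i)\,c_f(w[i,D_s])\Bigr).
$$
All words on the right can be written over $[k]$ because $k\ge n$. So one of them is $f$-optimal, as required.

In case (ii), let $v$ be the subsequence of $w$ formed by $M$. Then $w[i,v]$ has as many distinct letters as $w$. For $U\subseteq[t]$, let $e_j(U)$ be the $j$th elementary symmetric function of the $a_i$ with $i\in U$. The inequality $e_j(U)\le e_1(U)e_{j-1}(U)$ shows that $e_j(U)/e_1(U)$ does not decrease when an index is added to a nonempty set $U$. Hence $e_j(U)\le e_j([t])\,e_1(U)/s$ for all $U$ and all $j\ge1$. Setting $U_z=\{i: g_i(D_j)>z\}$, we obtain from (\ref{key})
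\begin{align*}
\sum_{|S|=j}H(S)&\le\sum_{J\subseteq[t],\,|J|=j}\Bigl(\min_{i\in J}g_i(D_j)\Bigr)\prod_{i\in J}a_i\\
&=\int_0^\infty e_j(U_z)\,dz\ \le\ e_j([t])\sum_{i=1}^t\frac{a_i}{s}\,g_i(D_j).
\end{align*}
Since $e_j([t])=c_{D_j}(v)$, summing over $j$ gives $c_f(w)\le\sum_i(a_i/s)\,c_f(w[i,v])$. So some $w[i,v]$ is $f$-optimal, and the claim is proved in both cases.

The last entry of $w$ is maximal, and every entry outside $M$ is smaller than some entry of $M$. As $M$ is a cap, it follows that $w$ is isomorphic to $w^-\oplus v$, where $v$ is the non-increasing word formed by $M$. For every word $w'$ we have $c_f(w'\oplus v)=c_{f'}(w')$, where
$$
f'(p)=\sum_u f(p\oplus u)\,c_u(v)
$$
and $u$ now runs over all non-increasing patterns, including the empty one. Each pattern in the support of $f'$ comes from one in the support of $f$ by deleting the last layer or nothing. So by induction we may replace $w^-$ by a layered word without decreasing $c_f$. In case (ii) the induction hypothesis is applied with an alphabet of size $k-t$.
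\end{proof}

\section{The case $q=124335$ and layered words}

From now on
$$
q=124335=1\oplus1\oplus211\oplus1.
$$
In this section we bound $\lambda(q)$ and obtain some information about the layer lengths which come close to the bound. We start with an observation which removes the need for error terms.

\begin{lemma}\label{blow}
If $p$ is a pattern of length $m$ and $w$ is a word of length $n$, then $c_p(w)\le\delta(p)\,n^m/m!$. If $w$ is layered, then $c_p(w)\le\lambda(p)\,n^m/m!$.
\end{lemma}

\begin{proof}
Repeat each entry of $w$ consecutively $N$ times. The resulting word has length $Nn$, contains at least $N^mc_p(w)$ copies of $p$, and is layered if $w$ is. Divide by $\binom{Nn}{m}$ and let $N\to\infty$.
\end{proof}

We need one known packing density. It is derived in~\cite{bhm} from the packing density of $132$, found by Galvin, Kleitman and Stromquist (see~\cite{price}). The statement in~\cite{bhm} is for the reversed pattern $112$.

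\begin{theorem}[\cite{bhm}]\label{alpha}
We have $\delta(211)=\alpha$, where $\alpha=2\sqrt3-3$.
\end{theorem}

A {\it profile\/} is a finite sequence $x=(x_1,\ldots,x_r)$ of positive reals with sum $1$. Given a profile, let
$$
E_j=\sum_{a<b<j}x_ax_b,\qquad R_j=\sum_{a>j}x_a,\qquad \phi_j=120\,E_j\,x_j^3\,R_j .
$$
Put $\Phi(x)=\sum_j\phi_j$, and let $\Phi^*$ be the supremum of $\Phi$ over all profiles. Since $E_j\le1/2$, we have
\begin{equation}\label{crude}
\phi_j\le60\,x_j^3R_j,
\end{equation}
and in particular $\Phi^*$ is finite.

\begin{proposition}\label{upper}
We have $\lambda(q)\le\alpha\Phi^*$.
\end{proposition}

\begin{proof}
Let $w$ be a layered word whose layers $v_1,\ldots,v_r$ have lengths $x_1n,\ldots,x_rn$, where $n$ is the length of $w$. Two entries of $w$ form a copy of $12$ exactly when they lie in different layers. So in a copy of $q$, each of the four layers of $q$ lies inside a layer of $w$, and these four layers of $w$ are distinct. By Lemma~\ref{blow} and Theorem~\ref{alpha},
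$$
c_q(w)=\sum_j E_jn^2\cdot c_{211}(v_j)\cdot R_jn\le\frac{\alpha n^6}{6}\sum_jE_jx_j^3R_j=\alpha\,\Phi(x)\,\frac{n^6}{6!}.
$$
The result follows on letting $n\to\infty$.
\end{proof}

We will not have to evaluate $\Phi^*$. What matters is that no single term $\phi_j$ can account for all of it.

\begin{lemma}\label{profile}
The following statements hold.
\begin{enumerate}
\item[(i)] For every profile and every $j$, we have $\phi_j\le5/36$.
\item[(ii)] We have $\Phi^*>5/36+1/500$.
\item[(iii)] If $\Phi(x)>5/36+1/500$, then there is an index $i$ such that
$$
60\,x_i^2\sum_{j>i}x_j^3R_j>10^{-8}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $y=x_1+\cdots+x_{j-1}$. Then $E_j\le y^2/2$ and $y+x_j+R_j=1$. By the inequality of the arithmetic and geometric means,
$$
\phi_j\le60\,y^2x_j^3R_j\le60\Bigl(\frac13\Bigr)^2\Bigl(\frac12\Bigr)^3\frac16=\frac5{36}.
$$

For (ii), take the profile consisting of $N$ terms equal to $1/(3N)$, followed by $1/2$, $1/8$ and $1/24$. As $N\to\infty$ we have $E_{N+1}\to1/18$ and $E_{N+2}\to2/9$. So $\phi_{N+1}\to5/36$, while
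$$
\phi_{N+2}\to120\cdot\frac29\cdot\frac1{8^3}\cdot\frac1{24}=\frac5{2304}>\frac1{500}.
$$

For (iii), note that by (\ref{crude}) the indices $j$ with $x_j<1/250$ contribute at most $60/250^2<1/1000$ to $\Phi(x)$. So there is a least index $i$ with $x_i\ge1/250$, and $\sum_{j<i}\phi_j<1/1000$. By (i) and (\ref{crude}),
$$
60\sum_{j>i}x_j^3R_j\ge\sum_{j>i}\phi_j>\frac1{1000}.
$$
Multiplying by $x_i^2\ge250^{-2}$ completes the proof.
\end{proof}

\section{Construction of words with many copies of $q=124335$}

Lemma~\ref{profile} says that a good profile has a large layer which is followed by many copies of $211\oplus1$. Any ascent placed inside that layer would extend all of these to copies of $q$. The price is that some copies of $211$ inside the layer are destroyed. The next lemma shows that we can gain ascents at order $\varepsilon^2$ while paying only at order $\varepsilon^3$. Let $\tau=(\sqrt3-1)/2$.

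\begin{lemma}\label{cheap}
Fix a positive integer $h$ and let $\varepsilon=\tau^h$. There are words $u_N$ of length $N$ such that, as $N\to\infty$,
$$
c_{12}(u_N)\sim\varepsilon^2\,\frac{N^2}{2}\qquad\mbox{and}\qquad c_{211}(u_N)\sim\alpha(1-\varepsilon^3)\,\frac{N^3}{6}.
$$
\end{lemma}

\begin{proof}
Let the first $\lfloor\varepsilon N\rfloor$ entries of $u_N$ be strictly increasing and larger than $h$. For $1\le s\le h$, put the letter $s$ in all positions $a$ with $\tau^sN<a\le\tau^{s-1}N$. Thus the initial run is followed by blocks with letters $h,h-1,\ldots,1$.

The copies of $12$ are the pairs inside the initial run, which gives the first formula. A copy of $211$ consists of two entries equal to some $s\le h$ and any one entry before their block. Hence
$$
\frac{6\,c_{211}(u_N)}{N^3}\longrightarrow\sum_{s=1}^h3\,\tau^s(\tau^{s-1}-\tau^s)^2=\frac{3\tau(1-\tau)}{1+\tau+\tau^2}\,(1-\tau^{3h}).
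$$
Since $\tau(1-\tau)=\sqrt3-3/2$ and $1+\tau+\tau^2=3/2$, the limit is $\alpha(1-\varepsilon^3)$.
\end{proof}

\begin{theorem}\label{main}
For $q=124335$ we have $\delta(q)>\lambda(q)$.
\end{theorem}

\begin{proof}
Fix $h$ so large that $\varepsilon=\tau^h<10^{-8}$. Let $x=(x_1,\ldots,x_r)$ be any profile with $\Phi(x)>5/36+1/500$, and let $i$ be the index supplied by Lemma~\ref{profile}~(iii). For large $N$ consider
$$
w=v_1\oplus v_2\oplus\cdots\oplus v_r,
$$
where $v_j$ has length $\lfloor x_jN\rfloor$. We take $v_i$ from Lemma~\ref{cheap}, and for $j\ne i$ we let $v_j$ have as many copies of $211$ as possible.

We count two disjoint families of copies of $q$ in $w$. In the first, the four layers of $q$ lie in four different summands. By Theorem~\ref{alpha} and Lemma~\ref{cheap}, the number of these is
$$
\bigl(\alpha\,\Phi(x)-\alpha\,\varepsilon^3\phi_i+o(1)\bigr)\frac{N^6}{6!}.
$$
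In the second, the first two entries of the copy both lie in $v_i$, the next three lie in some $v_j$ with $j>i$, and the last lies in a later summand. The number of these is
$$
\frac{\varepsilon^2x_i^2N^2}{2}\sum_{j>i}\frac{\alpha x_j^3N^3}{6}\,R_jN+o(N^6)
=\Bigl(60\,\alpha\,\varepsilon^2x_i^2\sum_{j>i}x_j^3R_j+o(1)\Bigr)\frac{N^6}{6!}.
$$
Let $N\to\infty$. Parts (i) and (iii) of Lemma~\ref{profile} give
$$
\delta(q)\ge\alpha\,\Phi(x)+\alpha\,\varepsilon^2(10^{-8}-\varepsilon).
$$
The last term is positive and independent of $x$. By part (ii) of the same lemma we may let $\Phi(x)$ tend to $\Phi^*$. Hence $\delta(q)>\alpha\Phi^*$, and Proposition~\ref{upper} finishes the proof.
\end{proof}

It is now easy to see that statement (B) is false.

\begin{corollary}
There are $k_0$ and $n_0$ such that, for all $k\ge k_0$ and $n\ge n_0$, no word in $[k]^n$ with the greatest number of copies of $124335$ is layered.
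\end{corollary}

\begin{proof}
By Theorem~\ref{main} there is a word $w$, of length $k_0$ say, with $c_q(w)>\lambda(q)\,k_0^6/6!$. We may assume that its letters lie in $[k_0]$. Repeat each entry $\lfloor n/k_0\rfloor$ times and append 1's to reach length $n$. This word lies in $[k]^n$ and has at least $\lfloor n/k_0\rfloor^6c_q(w)$ copies of $q$. For large $n$ this exceeds $\lambda(q)\,n^6/6!$, which by Lemma~\ref{blow} is an upper bound for layered words.
\end{proof}

We can also combine Theorem~\ref{main} with the results of Section 2.

\begin{corollary}
Let $\mathcal L$ be a set of non-increasing patterns which is closed under taking nonempty subpatterns. The following are equivalent.
\begin{enumerate}
\item[(i)] For every weighting $f$ supported on layered patterns with all layers in $\mathcal L$, and all $k\ge n$, some $f$-optimal word in $[k]^n$ is layered.
\item[(ii)] We have $\delta(p)=\lambda(p)$ for every layered pattern $p$ with all layers in $\mathcal L$.
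\item[(iii)] Neither $211$ nor $221$ belongs to $\mathcal L$.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (i) implies (ii). If $211\in\mathcal L$ then also $1\in\mathcal L$, and (ii) fails for $124335$. Reversing both the positions and the order of the letters preserves layered words, and so preserves $\delta$ and $\lambda$. Hence if $221\in\mathcal L$, then (ii) fails for $133245=1\oplus221\oplus1\oplus1$. Thus (ii) implies (iii). Finally, a non-increasing word which is not pure contains $211$ or $221$. So (iii) implies (i) by Theorem~\ref{pure}.
\end{proof}

\section{The sequence $(\delta(q_r)/\lambda(q_r))_{r\ge1}$}

The gap found in the proof of Theorem~\ref{main} is very small. We now amplify it by placing many copies of $q$ in a row, separated by long constant layers. For an integer $b$ to be chosen, let $q_r$ be the sum of $r$ copies of $q\oplus C_b$. This is a layered pattern of length $m=r(b+6)$.

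\begin{theorem}\label{exp}
There are an integer $b$ and a constant $K>1$ such that
$$
\delta(q_r)\ge K^{m}\,\lambda(q_r)
$$
for all $r\ge1$.
\end{theorem}

Only the value of $K$ can be improved here. Indeed, if $p$ is any layered pattern of length $m$, then Lemma~\ref{blow} with $w=p$ gives $\lambda(p)\ge m!/m^m\ge e^{-m}$. So $\delta(p)\le e^m\lambda(p)$.

For the proof we need to know that a layered word gains little by offering several places for a long constant layer. Let
$$
P_j(x)=e^{-x}\,\frac{x^j}{j!}\qquad\mbox{and}\qquad\kappa_j=P_j(j).
$$
The function $P_j$ increases on $[0,j]$, decreases on $[j,\infty)$, and has integral $1$ over $[0,\infty)$.

\begin{lemma}\label{step}
For every $\gamma>0$ there is an integer $b$ with the following property. If $x_1,x_2,\ldots$ is a finite sequence of positive reals and $y_i=x_1+\cdots+x_{i-1}$, then
$$
\sum_iP_6(y_i)\,P_b(x_i)\le(1+\gamma)\,\kappa_6\,\kappa_b.
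$$
\end{lemma}

\begin{proof}
Let $b\ge18$. If $x_i<b/3$, then
$$
P_b(x_i)\le\frac{(b/3)^{b-1}}{b!}\,x_ie^{-x_i}=\kappa_b\,\frac3b\Bigl(\frac e3\Bigr)^bx_ie^{-x_i}.
$$
Also
$$
P_6(y_i)\,x_ie^{-x_i}\le\int_{y_i}^{y_i+x_i}P_6(z)\,dz,
$$
and these intervals have disjoint interiors. So the indices with $x_i<b/3$ contribute at most $\kappa_b(3/b)(e/3)^b$ in total.

The first index with $x_i\ge b/3$ contributes at most $\kappa_6\kappa_b$. If such an index is preceded by $h\ge1$ others of the same kind, then $y_i\ge hb/3\ge6$, so it contributes at most $\kappa_bP_6(hb/3)$. The whole sum is therefore at most
$$
\kappa_b\Bigl(\kappa_6+\frac3b\Bigl(\frac e3\Bigr)^b+\sum_{h\ge1}P_6(hb/3)\Bigr).
$$
Since $e<3$ and $z^2P_6(z)$ is bounded, the last two terms in parentheses tend to $0$ as $b\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exp}]
By Theorem~\ref{main} we can choose $\gamma>0$ with $(1+\gamma)\lambda(q)<\delta(q)$. Take $b$ from Lemma~\ref{step}, and put $A=m!\,e^m/m^m$.

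For a lower bound on $\delta(q_r)$, let $v$ be a word of length $6N$ with $c_q(v)=M_{6N,q}$. The sum of $r$ copies of $v\oplus C_{bN}$ has length $mN$ and contains at least $\bigl(M_{6N,q}\binom{bN}{b}\bigr)^r$ copies of $q_r$. Letting $N\to\infty$ gives
\begin{equation}\label{low}
\delta(q_r)\ge\frac{m!}{m^m}\Bigl(\delta(q)\,\frac{6^6}{6!}\,\frac{b^b}{b!}\Bigr)^r=A\,\bigl(\delta(q)\,\kappa_6\kappa_b\bigr)^r.
\end{equation}

For an upper bound on $\lambda(q_r)$, let $w$ be a layered word of length $n$. Write the length of its $i$th layer as $x_in/m$, so that $\sum_ix_i=m$. In a copy of $q_r$, the $r$ separating layers $C_b$ lie in layers $i_1<\cdots<i_r$ of $w$. Put $i_0=0$ and
$$
z_s=\sum_{i_{s-1}<i<i_s}x_i .
$$
The $s$th copy of $q$ lies strictly between layers $i_{s-1}$ and $i_s$, that is, in a layered word of length $z_sn/m$. So Lemma~\ref{blow} gives
$$
c_{q_r}(w)\le\Bigl(\frac nm\Bigr)^m\sum_{i_1<\cdots<i_r}\ \prod_{s=1}^r\lambda(q)\,\frac{z_s^6}{6!}\,\frac{x_{i_s}^b}{b!}.
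$$
In every term $\sum_s(z_s+x_{i_s})\le m$, and therefore
$$
\frac{m!\,c_{q_r}(w)}{n^m}\le A\,\lambda(q)^r\sum_{i_1<\cdots<i_r}\ \prod_{s=1}^rP_6(z_s)\,P_b(x_{i_s}).
$$
Now sum over $i_r$, then over $i_{r-1}$, and so on. At the stage where $i_s$ is summed, apply Lemma~\ref{step} to the numbers $x_i$ with $i>i_{s-1}$. Each stage contributes a factor of at most $(1+\gamma)\kappa_6\kappa_b$, and we conclude that
\begin{equation}\label{up}
\lambda(q_r)\le A\,\bigl((1+\gamma)\,\lambda(q)\,\kappa_6\kappa_b\bigr)^r.
\end{equation}
Comparing (\ref{low}) with (\ref{up}) proves the theorem, with $K$ defined by
$$
K^{b+6}=\frac{\delta(q)}{(1+\gamma)\lambda(q)}.
$$
\end{proof}

We do not know whether the hypothesis $k\ge n$ can be removed from Theorem~\ref{pure}~(i). Nor do we know whether $124335$ is a shortest counterexample. Our proof uses all three of its singleton layers: the first two profit from the new ascents, and the last forces a second layer of the host to play the role of $211$. This leaves the following question.

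\begin{question}
Does $\delta(p)=\lambda(p)$ hold for every layered pattern $p$ of length at most five? In particular, does it hold for $p=1322$?
\end{question}

\end{document}
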